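\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ui}{\mathcal{U}}
\newcommand{\Vi}{\mathcal{V}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\Zi}{\mathcal{Z}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\Mi}{\mathcal{M}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}

\title{Scaling limits of heavy-tailed coalescing random walks:\\ a hierarchy of augmented Brownian webs}
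\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the diffusive scaling limit of the set of all paths in a system of one-dimensional coalescing random walks whose steps have two-sided power tails of any index $\alpha>2$. There are infinitely many phase transitions, at the exponents $\alpha_k=2/(1-3^{-k})=3,\frac94,\frac{27}{13},\ldots$ For $\alpha_{k+1}<\alpha<\alpha_k$, the limit is a Brownian web in which every path may make $k$ arbitrary jumps at its starting time. At $\alpha=\alpha_{k+1}$ the limit also contains a Poisson forest of paths with $k+1$ jumps, which we construct explicitly from nested $\frac13$-stable point processes. For general centred steps of finite variance, we prove that the rescaled sets of paths are tight in the Skorokhod J1 topology if and only if the tail of the step law is $o(x^{-9/4})$.
\end{abstract}

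\medskip
\noindent
{\it MSC 2020.} Primary: 60K35; Secondary: 60F17, 60G55, 60B10.\\
{\it Keywords.} Coalescing random walks, Brownian web, heavy tails, Skorokhod topology, tightness.

\tableofcontents

\section{Main results}

\subsection{Introduction}

Start a random walk from every point of the space-time lattice $\Z^2$, and let walks merge when they meet. If the steps are centred with finite variance, then any finite number of these walks rescale to coalescing Brownian motions. The natural candidate for the limit of the whole collection is the Brownian web, which goes back to \cite{Arr79,TW98} and was constructed as a random compact set of paths in \cite{FINR04}. Convergence to the Brownian web was proved under a fifth moment in \cite{NRS05}, and under a moment of any order above three in \cite{BMSV06}. The latter paper also showed that convergence fails if some moment of order below three is infinite. Indeed, a diffusive box of width $N$ contains $N^3$ sites, and from some of them a walk then makes a step of size $N$.

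One response is to use a coarser topology that does not see these steps, in which case finite variance suffices \cite{BGS15}. The other is to ask what the set of paths really converges to. Freeman and Swart built a framework for this question by introducing a space of cadlag paths with varying domains \cite{FS23} and giving tightness criteria for its random compact subsets \cite{FS25}. They have since announced that a transition occurs at the moment exponent $\alpha=9/4$ \cite{Swa25,Fre26,Swa26}. For $9/4<\alpha<3$ they obtain a limit whose paths may jump at their starting times, which they call the augmented Brownian web, and for $\alpha<9/4$ they find that tightness fails. The exponent $9/4$ and these two statements are due to them. Their work was described as in progress in June 2026; we have not seen its proofs and do not use it.

In this paper we identify the limit for every tail index $\alpha>2$, including the range $\alpha\leq9/4$ and all critical cases. The exponents $3$ and $9/4$ are the first two terms of the sequence
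\begin{equation}\label{alpha}
\alpha_k:=\frac{2}{1-3^{-k}}\quad(k\geq1),\qquad\mbox{which satisfies}\qquad\frac3{\alpha_k}=1+\frac1{\alpha_{k-1}}\quad\mbox{with }\alpha_0:=\infty.
\end{equation}
Each time $\alpha$ drops below one of these values, paths become able to make one more macroscopic jump. All the jumps of a path take place in its first instant. Skorokhod's topologies cannot record two successive jumps at one time, but the J1 metric of \cite{FS23} extends to curves that make such jumps, and in this metric the sets of paths converge. This is our main result, Theorem~\ref{T:main}. At the critical exponents the limit contains randomness independent of the Brownian web, and we find its exact law. Theorems \ref{T:thresh} and \ref{T:tight} give necessary and sufficient conditions for the absence of $k$ jumps and for J1 tightness. They need no regularity of the tails.

The mechanism is as follows. If coalescing particles are injected at a small rate $\lambda$, then their equilibrium density is of order $\lambda^{1/3}$. For Poisson input into nearest-neighbour or Brownian systems this is classical, and the constant is given by the Airy function \cite{DbA89,EZ04}. Let $q$ be the probability of a macroscopic step, and let $\rho_k$ be the density of sites reached by a path that has made $k$ such steps. Large steps out of these sites are the input for the next level, so $\rho_{k+1}\asymp(q\rho_k)^{1/3}$ and hence $\rho_k\asymp q^{1/\alpha_k}$. A diffusive box therefore contains about $N^3q\rho_{k-1}\asymp(N^{\alpha_k}q)^{3/\alpha_k}$ steps that are the $k$-th large step of some path. The main difficulty is that the input is generated by the web itself. We must show that at each level it is asymptotically Poisson, and independent of the paths that carry it away.

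This is done in Section~\ref{S:count}, which ends with the proof of Theorem~\ref{T:thresh}. In Section~\ref{S:tight} we control the motion between large steps and prove Theorem~\ref{T:tight}. Section~\ref{S:conv} contains the proof of Theorem~\ref{T:main}.

\subsection{Paths and curves}

Let $\overline\R:=[-\infty,\infty]$ and $\phi(x):=x/(1+|x|)$, with $\phi(\pm\infty):=\pm1$. The \emph{squeezed space} $\R^2_{\rm c}$ is $\overline\R\times\overline\R$ with each of the two sets $\overline\R\times\{\pm\infty\}$ collapsed to a point. It is compact under the metric
\[
d_{\rm sqz}\big((x,s),(y,t)\big):=|\phi(s)-\phi(t)|\vee\Big|\frac{\phi(x)}{1+|s|}-\frac{\phi(y)}{1+|t|}\Big|\ \leq\ |\phi(x)-\phi(y)|+|\phi(s)-\phi(t)|.
\]
The second coordinate is time. The regions $\{t\geq T\}$ and $\{t\leq-T\}$ have diameter $2/(1+T)$.

A \emph{curve} is a continuous map $f\colon K\to\R^2_{\rm c}$ with nondecreasing time coordinate, where $K$ is a nonempty compact metrisable space with a closed total order. A \emph{monotone correspondence} between $K$ and $K'$ is a subset $\Ri\subset K\times K'$ that projects onto both factors and is totally ordered in the product order. We set
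\begin{equation}\label{dist}
d(f,f'):=\inf_{\Ri}\sup_{(u,u')\in\Ri}d_{\rm sqz}\big(f(u),f'(u')\big),
\end{equation}
where $\Ri$ runs through the monotone correspondences, which may be taken closed. This is a pseudometric. Indeed, given closed monotone correspondences of $K'$ with $K$ and with $K''$, let $K_u$ and $K''_u$ be the sets matched with $u\in K'$. Then the union over $u$ of the sets $K_u\times\{\min K''_u\}$ and $\{\max K_u\}\times K''_u$ is a monotone correspondence between $K$ and $K''$, which gives the triangle inequality. We let $\widehat\Pi$ be the space of curves modulo distance zero. It is separable, since curves with finite $K$ are dense.

The \emph{path space} $\Pi$ of \cite{FS23,FS25} consists of the curves for which $K\subset\R^2_{\rm c}$, the map $f$ is the inclusion, and $K$ has at most two points at each time. On $\Pi$, formula (\ref{dist}) is the definition of the J1 metric, so $\Pi$ is a metric subspace of $\widehat\Pi$. The M1 metric on $\Pi$ is given by the same formula after each jump has been filled in with an interval. We write $\Ki_+(\Pi)$ and $\Ki_+(\widehat\Pi)$ for the spaces of nonempty compact subsets, with the Hausdorff metric $d_{\rm H}$.

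For a curve $\pi$ with starting time $s$ and $\mathbf x=(x_1,\ldots,x_k)\in\overline\R{}^k$, let $\mathbf x*\pi$ be the curve that visits $(x_1,s),\ldots,(x_k,s)$ in this order and then follows $\pi$. Monotone correspondences match starting points, so
\begin{equation}\label{concat}
d(\mathbf x*\pi,\mathbf x'*\pi')\leq\max_i|\phi(x_i)-\phi(x'_i)|+d(\pi,\pi').
\end{equation}

\subsection{Thresholds and tightness for discrete webs}

Throughout, $p$ is a probability law on $\Z$ with mean zero and variance $\sigma^2\in(0,\infty)$, and the differences of points in its support generate $\Z$. For $x>0$ we put
\[
F_\pm(x):=p(\{b:\pm b>x\})\qquad\mbox{and}\qquad F(x):=F_+(x)+F_-(x).
\]
Finite variance implies $x^2F(x)\to0$. Let $(\omega(z))_{z\in\Z^2}$ be i.i.d.\ with law $p$. The path $\pi_z$ from a site $z=(x,s)$ is defined by $\pi_z(s):=x$ and
\[
\pi_z(t+1):=\pi_z(t)+\omega\big(\pi_z(t),t\big)\qquad(t=s,s+1,\ldots).
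\]
We call its increments \emph{steps}. For an integer $N\geq1$, we rescale by $(x,t)\mapsto(x/N,t/N^2)$. Each rescaled path, together with the point at time $+\infty$, is an element of $\Pi$. The \emph{discrete web} $\Ui_N$ is the closure of the set of these paths. It is compact by \cite[Thm~3.6]{FS25}, because time is discrete.

\begin{theorem}[Threshold for $k$ jumps]\label{T:thresh}
Let $k\geq1$. Let $E_N(\eps,L)$ be the event that some path makes $k$ steps of size larger than $\eps N$, the last of which ends in $[-LN,LN]\times[-LN^2,LN^2]$. Then $\P[E_N(\eps,L)]\to0$ for all $\eps,L>0$ if and only if $x^{\alpha_k}F(x)\to0$ as $x\to\infty$.
\end{theorem}

\begin{theorem}[Tightness criterion for discrete webs]\label{T:tight}
The laws of $(\Ui_N)_{N\geq1}$ are tight on $\Ki_+(\Pi)$ with respect to the J1 topology if and only if $x^{9/4}F(x)\to0$. If $F_+\asymp F_-$, in particular if $p$ is symmetric, then the same is true for the M1 topology.
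\end{theorem}

\subsection{The scaling limits}

Let $\Wi$ be the Brownian web with diffusion constant $\sigma^2$, see \cite{FINR04,SSS17}. This is a random compact set of continuous paths. For each deterministic $z\in\R^2$ it a.s.\ contains a unique path $W_z$ starting at $z$. Finitely many such paths are coalescing Brownian motions, and for each countable dense $D\subset\R^2$, the set $\{W_z:z\in D\}$ is a.s.\ dense in $\Wi$. The \emph{$k$-fold augmented web} is
\[
\Wi_k:=\big\{\mathbf x*\pi:\mathbf x\in\overline\R{}^k,\ \pi\in\Wi\big\}.
\]
It is compact by (\ref{concat}), and $\Wi=\Wi_0\subset\Wi_1\subset\cdots$.

The critical limits lie between $\Wi_k$ and $\Wi_{k+1}$. Fix $k\geq0$ and $c_+,c_-\in[0,\infty)$, and let $\nu$ be the measure on $\R\setminus\{0\}$ with $\nu(\{b:\pm b>x\})=c_\pm x^{-\alpha_{k+1}}$ for $x>0$. With $\Ai$ the Airy function, put
\[
\kappa:=-\frac{\Ai'(0)}{\sigma^{2/3}\Ai(0)}=\frac{3^{1/3}\,\Gamma(2/3)}{\sigma^{2/3}\,\Gamma(1/3)}
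\qquad\mbox{and}\qquad
\Lambda(\di v):=\frac{\kappa}{3\Gamma(2/3)}\,v^{-4/3}\,\di v\quad(v>0).
\]
Thus $\Lambda$ is the L\'evy measure of a $\frac13$-stable subordinator:
\begin{equation}\label{Laplace}
\int(1-e^{-\theta v})\,\Lambda(\di v)=\kappa\theta^{1/3}\qquad(\theta\geq0).
\end{equation}
Independently of $\Wi$, we build a random forest with $k+1$ generations. Every individual has a \emph{label} $b\neq0$. Individuals in generations $1,\ldots,k$ also have a \emph{weight} $v>0$, and those in generation~1 have a \emph{location} $z\in\R^2$.
\begin{itemize}
\item Generation 1 is a Poisson process with intensity $\di z\,\nu(\di b)\,\Lambda(\di v)$.
\item Independently for each individual of weight $v$, its children form a Poisson process with intensity $v\,\nu(\di b')\,\Lambda(\di v')$.
\item In generation $k+1$ (which is generation 1 if $k=0$) the factor $\Lambda$ is omitted.
\end{itemize}
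Let $\X_j:=\R^2\times(\R\setminus\{0\})^j$. Each line of descent from generation 1 to generation $k+1$ gives a point $(z,b_1,\ldots,b_{k+1})\in\X_{k+1}$, and we let $\Zi$ be the set of these points. We read $b_1,b_2,\ldots$ as the jumps that lead to $z$, the most recent first. Accordingly, for $z=(y,s)$ and $\mathbf b=(b_1,\ldots,b_j)$ we write
\[
w(z,\mathbf b):=(y-b_1-\cdots-b_j,\ \ldots,\ y-b_1-b_2,\ y-b_1),
\]
and we define
\begin{equation}\label{limit}
\Wi_k^\nu:=\mbox{the closure of }\ \Wi_k\cup\big\{w(z,\mathbf b)*W_z:(z,\mathbf b)\in\Zi\big\}.
\end{equation}
By independence, $W_z$ is a.s.\ unique at all the countably many locations. The set $\Wi^\nu_k$ is a closed subset of $\Wi_{k+1}$, hence compact, and it equals $\Wi_k$ if $c_+=c_-=0$. Informally, a weight is the space-time volume of the set of ancestors of the site from which a jump is made. The exponent $4/3$ is familiar from river networks and aggregation with injection \cite{TNT88}.

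\begin{theorem}[Scaling limit of discrete webs]\label{T:main}
Let $k\geq0$ and assume that
\begin{enumerate}
\item $x^{\alpha_{k+1}}F_\pm(x)\to c_\pm\in[0,\infty)$ as $x\to\infty$,
\item if $k\geq1$, then $N^{\alpha_k}p(NI)\to\infty$ for every nonempty open interval $I\subset\R$.
\end{enumerate}
Then $\Ui_N$ converges in law to $\Wi^\nu_k$ in $\Ki_+(\widehat\Pi)$.
\end{theorem}

For power tails, the hypotheses are immediate and give the whole phase diagram.

\begin{cor}[Power tails]
Assume that $F_\pm(x)\sim c_\pm x^{-\alpha}$ with $c_\pm>0$ and $\alpha>2$, and let $k\geq0$ be such that $\alpha_{k+1}\leq\alpha<\alpha_k$. Then $\Ui_N$ converges in law to $\Wi_k$ if $\alpha>\alpha_{k+1}$, and to $\Wi_k^\nu$ if $\alpha=\alpha_{k+1}$.
\end{cor}

For $\alpha>9/4$ the limit is a subset of $\Pi$, so this is convergence in the J1 topology of \cite{FS25}. If $p$ has no moment of order above two, then by Theorem~\ref{T:thresh} there is no bound on the number of macroscopic jumps. We do not identify a limit in that case.

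\section{Proof of the thresholds}\label{S:count}

\subsection{Basic estimates}

We let $\Fi_t:=\sigma(\omega(x,s):x\in\Z,\ s<t)$, and we let $(X_i)_{i\geq0}$ be a random walk with step law $p$ and $X_0=0$. The \emph{age} $A(z)$ of a site $z=(x,t)$ is the supremum of all $m\geq0$ such that a path started at time $t-m$ passes through $z$. It is $\Fi_t$-measurable. Constants $C$ may depend on $p$, on the number of steps being counted, and on any parameters shown as subscripts. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$. The following facts are standard, compare \cite{NRS05}. We recall why finite variance is enough.

\begin{lemma}[Coalescence]\label{L:basic}\leavevmode
\begin{enumerate}
\item $\P[\pi_{(x,0)}(m)\neq\pi_{(y,0)}(m)]\leq C|x-y|/\sqrt m$.
\item $\P[A(0)\geq m]\leq C/\sqrt m$.
\item For $x\neq y$, the events $\{A(x,t)\geq m\}$ and $\{A(y,t)\geq m\}$ are negatively correlated.
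\item Fix finitely many $z_i=(x_i,t_i)\in\R^2$. As $h\to\infty$, the paths from the sites $(\lfloor hx_i\rfloor,\lfloor h^2t_i\rfloor)$, rescaled diffusively by $h$, converge in law to the paths $W_{z_i}$, jointly with their coalescence times.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|x-y|=1$, (i) is the hitting time estimate for an irreducible centred walk of finite variance \cite[P32.3 and P32.4]{Spi76}, applied to the difference of the paths. The general case follows by a union bound over neighbouring pairs.

By (i), the paths from $\{1,\ldots,M\}\times\{-m\}$ occupy on average at most $1+CM/\sqrt m$ sites at time 0. On average at most $\E|X_m|$ of the other paths started at time $-m$ pass through $\{1,\ldots,M\}\times\{0\}$. Dividing by $M$ and letting $M\to\infty$ gives (ii).

Paths that reach different sites at time $t$ use disjoint sets of the variables $\omega(z)$. So (iii) follows from the van den Berg--Kesten--Reimer inequality \cite{Rei00}, applied first to paths confined to a finite box.

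For (iv), build the coalescing walks from independent ones, which converge by Donsker's theorem. By (i), two walks that have come within distance $\gamma h$ meet within $\gamma h^2$ further steps, except with probability $C\sqrt\gamma$. Hence the meeting times converge along with the walks.
\end{proof}

A \emph{word} of length $j$ is an element $(b_1,\ldots,b_j)$ of $\Z^j$. A finite piece of a path \emph{contains} this word if it makes the steps $b_j,\ldots,b_1$ in this order, not necessarily consecutively. For $G\subset\Z^j$, let $S(G)\subset\Z^2$ be the set of endpoints of pieces that contain a word of $G$, and let
\[
\rho(G):=\P[0\in S(G)].
\]
If $G$ consists of the empty word, then $S(G)=\Z^2$. For $j\geq1$ put $G_b:=\{(b_2,\ldots,b_j):(b,b_2,\ldots,b_j)\in G\}$. The step out of a site $z$ is a \emph{$G$-step} if $z\in S(G_{\omega(z)})$. We call the endpoints of $G$-steps \emph{arrivals} and count them with multiplicity. Then $S(G)$ is the union of the paths started from arrivals. Since $\{(x,t)\in S(G_b)\}\in\Fi_t$, the mean number of arrivals at a site is
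\begin{equation}\label{lambda}
\lambda(G):=\sum_bp(b)\rho(G_b).
\end{equation}
The arrivals at time $t$ are $\Fi_t$-measurable, and so are independent of the paths started at time $t$. Hence, for $i\geq0$ and $D\subset\Z$,
\begin{equation}\label{transport}
\E\big[\#\{\mbox{arrivals }(y,-i):\pi_{(y,-i)}(0)=0,\ -y\in D\}\big]=\lambda(G)\,\P[X_i\in D].
\end{equation}
An arrival counted here forces $A(0)\geq i+1$. Therefore
\begin{equation}\label{young}
\P[0\in S(G),\ A(0)\leq m]\leq m\lambda(G)\qquad(m>0).
\end{equation}

We call a step \emph{$\eps$-big} if its size exceeds $\eps N$, and \emph{$L$-visible} if the interval between its two spatial endpoints meets $[-LN,LN]$.

\begin{lemma}[First moment bound]\label{L:first}
For all $B_1,\ldots,B_j\subset\Z$,
\begin{equation}\label{product}
\lambda(B_1\times\cdots\times B_j)\leq C\prod_{i=1}^jp(B_i)^{3^{1-i}}.
\end{equation}
Let $B_i=\{b:|b|>u_iN\}$, and suppose that $F(x)\leq cx^{-a}$ for $x\geq N\min_iu_i$, where $a\geq2$. Then for $L\geq1$, the mean number of $L$-visible $(B_1\times\cdots\times B_j)$-steps in a time interval of length $\tau N^2\geq1$ is at most
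\begin{equation}\label{first}
C\tau(L+u_1)\big(cN^{\alpha_j-a}\big)^{3/\alpha_j}\prod_{i=1}^ju_i^{-a3^{1-i}}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{young}) and Lemma~\ref{L:basic}~(ii), $\rho(G)\leq m\lambda(G)+C/\sqrt m$ for all $m>0$. Optimising over $m$ gives $\rho(G)\leq C\lambda(G)^{1/3}$, and (\ref{product}) follows by induction from (\ref{lambda}).

At a given time, a step $b$ is $L$-visible from at most $|b|+2LN+1$ sites. Moreover $\sum_{b\in B_1}p(b)|b|\leq2c(u_1N)^{1-a}$. The mean number in question is therefore at most
\[
C\tau N^3(L+u_1)\prod_{i=1}^j\big(c(u_iN)^{-a}\big)^{3^{1-i}}.
\]
This is (\ref{first}), since $\sum_{i=1}^j3^{1-i}=3/\alpha_j$.
\end{proof}

\subsection{Poisson approximation}

Long steps make the set $S(G)$ dependent over long distances in space. The next two lemmas avoid this problem by using independence in time.

\begin{lemma}[Averaging]\label{L:aver}
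Let $G\subset\Z^j$ with $j\geq1$ and $\ell:=\lambda(G)^{-1/3}<\infty$. For all $R\geq1$ and nonempty finite intervals $I,J\subset\Z$ with $|I|\geq\ell$,
\[
\E\bigg|\frac{|S(G)\cap(I\times J)|}{|I||J|}-\rho(G)\bigg|\leq\frac C\ell\Big(\frac1{\sqrt R}+\frac{R\ell}{\sqrt{|J|}}\Big).
\]
In particular, the left-hand side is $o(1/\ell)$ when $|J|/\ell^2\to\infty$.
\end{lemma}

\begin{proof}
Let $S':=\{z\in S(G):\ell^2/R<A(z)<R\ell^2\}$. By (\ref{young}) and Lemma~\ref{L:basic}~(ii), the set $S(G)\setminus S'$ has density at most $C/(\ell\sqrt R)$. This accounts for the first term.

Put $Y_t:=|S'\cap(I\times\{t\})|$. By Lemma~\ref{L:basic}~(ii) and (iii), $\E[Y_t^2]\leq\mu+\mu^2\leq2\mu^2$, where $\mu:=C\sqrt R\,|I|/\ell\geq1$. Because of the upper bound on the age, $Y_t$ depends only on the variables $\omega(x,s)$ with $t-\lceil R\ell^2\rceil\leq s<t$. As $\ell\geq1$, it follows that
\[
{\rm Var}\Big(\sum_{t\in J}Y_t\Big)\leq C|J|R\ell^2\mu^2\leq CR^2|I|^2|J|,
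\]
which accounts for the second term.
\end{proof}

A \emph{marking} is a random set $\Mi\subset\Z^3$ such that $\{(x,t,b)\in\Mi\}\in\Fi_t$ for all $x,t,b$. Its \emph{mass} is $\|\Mi\|:=\sum_{(x,t,b)\in\Mi}p(b)$. We say that $\Mi$ is \emph{avoided} if $\omega(x,t)\neq b$ for all $(x,t,b)\in\Mi$.

\begin{lemma}[Rare steps decouple from the paths]\label{L:Pois}
Let $\Mi_N\subset\Z\times J_N\times B_N$ be markings, where $J_N$ and $B_N$ are deterministic and $|J_N|\,p(B_N)\to0$. Assume that $\|\Mi_N\|$ converges in probability to a constant $\theta\in[0,\infty]$. Let $g_N$ be a $[0,1]$-valued function of the paths from $m$ deterministic sites, with $m$ fixed. Then
\[
\E[g_N;\ \Mi_N\mbox{ is avoided}]-e^{-\theta}\,\E[g_N]\to0.
\]
\end{lemma}

\begin{proof}
Put $q:=p(B_N)$ and $a_{x,t}:=p(\{b:(x,t,b)\in\Mi_N\})\leq q$. Order the sites by time, and within each time by a fixed enumeration of $\Z$. Given $K$, delete the marks at a site if the sum of $a$ over all earlier sites is at least $K$. The result is a marking whose mass is within $q$ of $\|\Mi_N\|\wedge K$. If $\theta<\infty$ and $K=\theta+1$, then w.h.p.\ nothing is deleted. If $\theta=\infty$, we may let $K\to\infty$ at the end, since deletion makes avoidance easier. So we may assume that the masses are uniformly bounded.

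Let $\chi_{x,t}:=1_{\{(x,t,\omega(x,t))\notin\Mi_N\}}/(1-a_{x,t})$. Given $\Fi_t$, the variables $(\chi_{x,t})_{x\in\Z}$ are independent with mean one, and $|\chi_{x,t}-1|$ has mean at most $2q$. Thus $\Psi_t:=\prod_{s<t}\prod_x\chi_{x,s}$ is a bounded martingale of mean one. Let $Y_t:=\E[g_N\,|\,\Fi_t]$. Given $\Fi_t$, the variable $Y_{t+1}$ depends only on the $\omega(x,t)$ with $x$ in the set $O_t$ of positions of the $m$ paths at time $t$. Integrating out the other sites, we find
\[
\big|\E[\Psi_{t+1}Y_{t+1}]-\E[\Psi_tY_t]\big|=\Big|\E\Big[\Psi_tY_{t+1}\Big(\prod_{x\in O_t}\chi_{x,t}-1\Big)\Big]\Big|\leq2mq,
\]
and the left-hand side vanishes for $t\notin J_N$. Hence $|\E[\Psi_\infty g_N]-\E[g_N]|\leq2mq|J_N|\to0$. Finally, $\Psi_\infty$ is the indicator of avoidance multiplied by $\prod_{x,t}(1-a_{x,t})^{-1}$. This product is bounded and tends to $e^\theta$ in probability.
\end{proof}

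\subsection{The cube root law}

We define \emph{admissible} sequences $G_N\subset\Z^j$ by recursion on $j$, allowing $N$ to run through a subsequence of the integers. For $j=0$, each $G_N$ must consist of the empty word. For $j\geq1$ we require that
\begin{equation}\label{admis}
G_N=\bigcup_{i=1}^mB^i_N\times G^i_N,\qquad\rho(G^i_N)\asymp r_N\ \mbox{ for all }i,\qquad0<q_N:=p\Big(\bigcup_iB^i_N\Big)=o(r_N^2),
\end{equation}
for some fixed $m$, some numbers $r_N>0$, disjoint sets $B^1_N,\ldots,B^m_N\subset\Z$, and admissible sequences $G^i_N\subset\Z^{j-1}$. Note that then $\lambda(G_N)\asymp q_Nr_N$.

For a bounded rectangle $Q\subset\R^2$ of area $|Q|>0$, put $Q^h:=\{(x,t)\in\Z^2:(x/h,t/h^2)\in Q\}$ and
\[
\Mi(G,Q^h):=\big\{(x,t,b):(x,t)\in S(G_b),\ (x+b,t+1)\in Q^h\big\}.
\]
This marking is avoided exactly when there is no arrival in $Q^h$.

\begin{prop}[Cube root law]\label{P:cube}
Let $(G_N)$ be admissible with $j\geq1$.
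\begin{enumerate}
\item If $h_Nr_N\to\infty$, then $\|\Mi(G_N,Q^{h_N})\|\big/\big(\lambda(G_N)h_N^3\big)\to|Q|$ in $L^1$.
\item One has $\rho(G_N)\sim\kappa\,\lambda(G_N)^{1/3}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j$ and drop the index $N$. The mass in (i) equals
\[
\sum_{i=1}^m\sum_{b\in B^i}p(b)\,\big|S(G^i)\cap\big(Q^h-(b,1)\big)\big|.
\]
For $j=1$ we have $S(G^i)=\Z^2$ and (i) is clear. For $j\geq2$, the induction hypothesis gives $\lambda(G^i)^{1/3}\asymp r$. By Lemma~\ref{L:aver}, each cardinality in the sum is $h^3(|Q|\rho(G^i)+o(r))$ in $L^1$, uniformly in $b$. This proves (i).

For (ii), put $\ell:=\lambda(G)^{-1/3}$. By (\ref{admis}),
\begin{equation}\label{separ}
\ell r\asymp(r^2/q)^{1/3}\to\infty\qquad\mbox{and}\qquad\ell^2q\asymp(q/r^2)^{1/3}\to0.
\end{equation}
For the rest of the proof we rescale space by $\ell$ and time by $\ell^2$, so that arrivals have unit intensity. Let $Y$ be the number of sites of $S(G)$ in $[0,1)\times\{0\}$. Then $\E[Y]=\lceil\ell\rceil\rho(G)$, and we must show that $\E[Y]\to\kappa$.

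\emph{Truncation.} For an integer $R\geq2$, let $Y_R$ count those of these sites that are reached from an arrival in $Q_R:=[-R^2,R^2)\times(-R,0]$. Any other site counted by $Y$ has rescaled age at least $R$, or is reached from an arrival whose path travels a distance at least $R^2-1$ in time at most $R$. By Lemma~\ref{L:basic}~(ii), formula (\ref{transport}) and Chebyshev's inequality,
\begin{equation}\label{err1}
\limsup_{N\to\infty}\E|Y-Y_R|\leq CR^{-1/2}+CR^2/(R^2-1)^2.
\end{equation}

\emph{Discretisation.} Let $1/\gamma$ be an integer. Divide the part of $Q_R$ below time $-\gamma$ into cells of width $\gamma$ and height $\gamma^2$. To each cell attach the path from its upper left corner, rounded as in Lemma~\ref{L:basic}~(iv). Let $Y_{R,\gamma}$ be the number of distinct positions in $[0,1)$, at time 0, of the paths attached to cells that contain an arrival.

Call an arrival in $Q_R$ \emph{lost} if it lies in no cell, or if at time 0 its path has not merged with the path of its cell. Then $|Y_R-Y_{R,\gamma}|$ is at most the number of lost arrivals. At the top of a cell, the two paths are at mean distance at most $C\gamma$, and they have time at least $\gamma$ left to merge. By the Markov property and Lemma~\ref{L:basic}~(i),
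\begin{equation}\label{err2}
\limsup_{N\to\infty}\E|Y_R-Y_{R,\gamma}|\leq C_R\sqrt\gamma.
\end{equation}

\emph{Passage to the limit.} By (\ref{separ}), part (i) and Lemma~\ref{L:Pois} apply to any union of cells, with $\theta$ equal to its area. We combine this with inclusion-exclusion and Lemma~\ref{L:basic}~(iv). It follows that the set of cells containing an arrival, the attached paths, and their coalescence times converge jointly in law. In the limit, the arrivals are replaced by a unit Poisson process $\mathcal P$ on $\R^2$, and the paths by those of an independent Brownian web. Since $Y_{R,\gamma}$ is bounded, its mean converges to that of its Brownian analogue. The bounds (\ref{err1}) and (\ref{err2}) hold for the Brownian system by the same proofs. Hence $\E[Y]$ converges to the intensity of the stationary point set
\[
\Xi:=\{W_z(0):z\in\mathcal P\cap(\R\times(-\infty,0))\}.
\]

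\emph{The constant.} This intensity is known \cite{DbA89,EZ04}, and we recall the computation. Up to a Lebesgue null set, the points $z$ with $W_z(0)\in(0,x)$ are those between the two paths of the dual Brownian web started at $(0,0)$ and $(x,0)$. The distance between these paths is a Brownian motion with variance $2\sigma^2$ per unit time, absorbed at zero. By the Feynman--Kac formula, $u(x):=\P[\Xi\cap(0,x)=\emptyset]$ is the bounded solution of $\sigma^2u''=xu$ with $u(0)=1$. So $u(x)=\Ai(\sigma^{-2/3}x)/\Ai(0)$. Since $\Xi$ is a simple stationary point process, its intensity is $-u'(0)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thresh}]
If $x^{\alpha_k}F(x)\to0$, apply (\ref{first}) with $j=k$, $a=\alpha_k$, $u_i=\eps$ and $c=\sup_{x\geq\eps N}x^{\alpha_k}F(x)$. This gives $\P[E_N(\eps,L)]\to0$.

Otherwise, there is $c>0$ such that $q:=F(N)\geq cN^{-\alpha_k}$ along a subsequence. Let $B:=\{b:|b|>N\}$. By induction, using Proposition~\ref{P:cube}~(ii) and (\ref{alpha}), each Cartesian power $B^j$ is admissible and $\rho(B^j)\asymp q^{1/\alpha_j}$. The last condition in (\ref{admis}) holds at each stage because $\alpha_{j-1}>2$. We have
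\[
N\rho(B^{k-1})\to\infty,\qquad N^2q\to0,\qquad N^3\lambda(B^k)\asymp(N^{\alpha_k}q)^{3/\alpha_k}.
\]
Along a further subsequence, $N^3\lambda(B^k)\to\theta\in(0,\infty]$. By Proposition~\ref{P:cube}~(i) with $h_N=N$ and Lemma~\ref{L:Pois}, $\P[E_N(1,1)]\to1-e^{-4\theta}>0$.
\end{proof}

\section{Proof of the tightness criterion}\label{S:tight}

\subsection{Heads and bodies}\label{S:head}

In this subsection we assume that
\begin{equation}\label{poly}
F(x)\leq Cx^{-a}\quad(x>0)\qquad\mbox{for some }a\in(2,3].
\end{equation}
Let $n=n_N$ be the power of two with $2N^{4-a}\leq n<4N^{4-a}$, so that $n=o(N^2)$. The \emph{head} of a path $\pi$ consists of its first $n$ steps, and its \emph{body} $\pi^\circ$ is the remaining path. A site is \emph{old} if its age is at least $n$. Thus the bodies are exactly the paths from old sites. We will show that heads move only by big steps and that bodies are equicontinuous.

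The \emph{oscillation} of a piece of a path $\pi$ is the diameter of the set of values of $\phi(\pi(t)/N)$ along it. We note that
\begin{equation}\label{phi}
|\phi(x/N)-\phi(y/N)|\leq2|x-y|/(N+|x|).
\end{equation}
We also need the Fuk--Nagaev inequality \cite{FN71}: for $x,y>0$,
\begin{equation}\label{FN}
\P\big[\exists i\leq m:\ |X_i|\geq x\mbox{ and the first $i$ steps have size at most }y\big]\leq2\Big(\frac{e\sigma^2m}{xy}\Big)^{x/y}.
\end{equation}
To verify this form, let $X'$ be the walk in which each step $b$ is replaced by $b\wedge y$. For $h>0$, the process $\exp(hX'_i-i\sigma^2e^{hy}/y^2)$ is a supermartingale. Choose $e^{hy}=xy/(\sigma^2m)$, noting that (\ref{FN}) is trivial unless this exceeds one, and argue likewise for $-X$.

\begin{lemma}[Heads]\label{L:head}
Let $T>0$ and $0<\eta<1/10$. For all sufficiently small $\eps>0$, w.h.p.\ every piece of a path that has at most $n$ steps and lies in the time interval $[-TN^2,TN^2]$ has the following properties.
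\begin{enumerate}
\item If it has no $\eps$-big step, then it stays within $\eta(N+|x|)$ of its starting position $x$.
\item If it has no step that is both $\eps$-big and $\eta^{-1}$-visible, then its oscillation is at most $5\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ so small that $\beta:=\eta/\eps>3/(a-2)$. By (\ref{FN}), for large $N$, the probability that (i) fails for a given starting site $(x,s)$ is at most $2(C_{\eta,\eps}N^{3-a}/(N+|x|))^\beta$. The sum over $x\in\Z$ and $|s|\leq TN^2$ is $O(N^{3-(a-2)\beta})$, which tends to zero.

For (ii), cut the piece at its big steps. By (i) and (\ref{phi}), each resulting stretch has oscillation at most $4\eta$. Each big step is invisible, so the values of $\phi(\,\cdot\,/N)$ at its two ends are both within $\eta$ of $1$, or both within $\eta$ of $-1$. No stretch can connect these two regions. So if there is a big step, the whole piece stays within $5\eta$ of one endpoint of $[-1,1]$.
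\end{proof}

The next proof plays the decay of the density against displacement bounds on dyadic time scales. This idea goes back to the tightness proof in \cite{BMSV06}.

\begin{lemma}[Bodies]\label{L:body}
For all $T,\eta>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\P\left[\begin{array}{l}\mbox{there is an old site }z=(x,t)\mbox{ with }|t|\leq TN^2\mbox{ such that}\\ \pi_z\mbox{ has oscillation larger than $\eta$ on }[t,t+\delta N^2]\end{array}\right]=0.
\]
\end{lemma}

\begin{proof}
Let $\delta<1/8$. Let $m$ run through the powers of two in $[n/2,2\delta N^2]$, and put $\theta:=m/N^2$, so that $\theta\geq N^{2-a}$. Call a site $(x,u)$ with $u\in m\Z$ and $|u|\leq(T+1)N^2$ \emph{$m$-bad} if $A(x,u)\geq m$ and $\phi(\pi_{(x,u)}/N)$ moves by more than $\theta^{1/16}$ within $3m$ steps.

By (\ref{phi}), such a move requires a displacement of at least $D_x:=\theta^{1/16}(N+|x|)/2$. By (\ref{poly}) and (\ref{FN}) with $y=D_x/2$, its probability is at most $C(m^2D_x^{-4}+mD_x^{-a})$. The sum over $x$ is at most
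\[
CN\big(\theta^{7/4}+N^{2-a}\theta^{1-a/16}\big)\leq CN\theta^{7/4}.
\]
The condition on the age is independent of the move and has probability at most $C/(N\sqrt\theta)$. There are at most $C_T/\theta$ choices for $u$. So the mean number of $m$-bad sites is at most $C_T\theta^{1/4}$, and the sum over $m$ is at most $C_T\delta^{1/4}$.

Suppose that there are no bad sites, and let $z=(x,t)$ be old with $|t|\leq TN^2$. Choose a path $\pi$ through $z$ that starts at time $s:=t-n$. Let $t_m$ be the multiple of $m$ in $(s+m,s+2m]$. The site $(\pi(t_m),t_m)$ has age at least $m$, and $0<t_{2m}-t_m<3m$. Once $n\leq\delta N^2$, the intervals $[t_m,t_{2m}]$ cover $[t,t+\delta N^2]$. The oscillation there is thus at most $2\sum_m(m/N^2)^{1/16}\leq C\delta^{1/16}$.
\end{proof}

\subsection{Tightness}

For $\pi\in\Pi$, consider all positions $x,y,z$ that $\pi$ visits in this order during a subinterval of $[-T,T]$ of length at most $\delta$. Let $m^{\rm J}_{T,\delta}(\pi)$ be the supremum of the distance from $\phi(y)$ to $\{\phi(x),\phi(z)\}$. Let $m^{\rm M}_{T,\delta}(\pi)$ be the supremum of its distance to the interval between these two points. By \cite[Thm~3.8]{FS25}, the laws of the $\Ui_N$ are J1 tight if and only if
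\begin{equation}\label{crit}
\lim_{\delta\to0}\sup_N\P\Big[\sup_{\pi\in\Ui_N}m^{\rm J}_{T,\delta}(\pi)\geq\eta\Big]=0\qquad\forall T,\eta>0,
\end{equation}
and the same holds for M1 with $m^{\rm M}$ in place of $m^{\rm J}$. The moduli vanish on $\Ui_N$ when $\delta<N^{-2}$, so $\sup_N$ may be replaced by $\limsup_N$. Since time is discrete, the inner supremum may be restricted to the rescaled paths $\pi_z$.

\begin{proof}[Proof of Theorem~\ref{T:tight}]
Assume that $x^{9/4}F(x)\to0$, so that (\ref{poly}) holds with $a=9/4$. Fix $T$ and a small $\eta$, put $L:=1/\eta$, and take $\eps$ from Lemma~\ref{L:head} applied with $T+1$. By (\ref{first}) with $j=2$ and $c=o(1)$, w.h.p.\ no head that starts in $[-TN^2,TN^2]$ has two $L$-visible $\eps$-big steps. Each such head then consists of at most two pieces of oscillation at most $5\eta$. Outside the event in Lemma~\ref{L:body}, the body adds at most $\eta$ during the next $\delta N^2$ steps. Given three positions $x,y,z$ as above, we apply this to the path started at the first of them, and see that $m^{\rm J}_{T,\delta}\leq6\eta$ on $\Ui_N$. This proves (\ref{crit}). As $m^{\rm M}\leq m^{\rm J}$, we also obtain M1 tightness.

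Conversely, assume that $F(N)\geq cN^{-9/4}$ along a subsequence. In the J1 case let $B_1=B_2:=\{b:|b|>N\}$. In the M1 case let $B_1:=\{b:b<-N\}$ and $B_2:=\{b:b>N\}$. In both cases $p(B_i)\asymp F(N)$. Put $\ell:=p(B_2)^{-1/3}=o(N)$ and $m:=\ell^{3/2}N^{1/2}=o(N^2)$.

Let $S'$ be the set of sites that are reached from the endpoint of a step in $B_2$ within $m$ steps and with a displacement of at most $N/2$. By Lemma~\ref{L:basic}~(ii) and (\ref{transport}), the density of $S(B_2)\setminus S'$ is at most
\[
Cm^{-1/2}+C\ell^{-3}m^2/N^2=o(1/\ell).
\]
Consider the marking $\big(S'\cap([0,N)\times[0,N^2))\big)\times B_1$. By Lemma~\ref{L:aver} and Proposition~\ref{P:cube}~(ii), its mass divided by $\kappa N^3p(B_1)/\ell$ tends to one in probability. The divisor is of order $N^3F(N)^{4/3}$, which is bounded away from zero. By Lemma~\ref{L:Pois}, along a further subsequence, the probability that the marking is not avoided stays bounded away from zero.

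On that event, a path visits lattice positions $x,y,z$ in this order within $m+2$ steps, with $y\in[0,N)$, $|x-y|\geq N/2$ and $|z-y|\geq N$. In the M1 case, moreover, $x,z<y$. For every $\delta>0$ and large $N$, the relevant modulus with $T=2$ is then at least $\phi(3/2)-\phi(1)$. So (\ref{crit}), respectively its M1 version, fails.
\end{proof}

\section{Proof of the scaling limit}\label{S:conv}

In this section we assume the hypotheses of Theorem~\ref{T:main}. We write $\alpha:=\alpha_{k+1}$ and use Subsection~\ref{S:head} with $a=\alpha$. Paths are understood to be rescaled whenever they are treated as curves.

\subsection{Convergence of the bodies}

Let $\Vi_N\subset\Ui_N$ be the closure of the set of bodies. Let $D_i:=2^{-i}\Z^2\cap[-i,i]^2$, and let $\Ui_N(D_i)$ be the finite set of paths from the sites $(\lfloor Nx\rfloor,\lfloor N^2t\rfloor)$ with $(x,t)\in D_i$.

\begin{lemma}[Finite approximation]\label{L:skel}
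For every $\eta>0$,
\[
\lim_{i\to\infty}\limsup_{N\to\infty}\P\big[d_{\rm H}(\Vi_N,\Ui_N(D_i))>\eta\big]=0.
\]
\end{lemma}

\begin{proof}
Since $n=o(N^2)$, the distance from each path of $\Ui_N(D_i)$ to its own body tends to zero in probability. It remains to approximate all bodies, and it suffices to do so up to a fixed multiple of $\eta$. Choose an integer $T$ with $2/(1+T)<\eta$. At the cost of an error $\eta$, we may restrict to bodies that start at a time $t\in[-TN^2,TN^2]$.

Choose a negative power of two $\delta<\eta$ such that the event in Lemma~\ref{L:body}, with $3\delta$ in place of $\delta$, has probability as small as we wish. Outside this event, each body is within $4\eta$ of its continuation from a site $(x,u)$, where $u=\lfloor j\delta N^2\rfloor$ for some $j\in\Z$ and $\delta N^2\leq u-t\leq3\delta N^2$. The number of possible $u$ is bounded, and for large $i$ all of them are starting times of $\Ui_N(D_i)$. The site $(x,u)$ has age at least $\delta N^2$. For a given site, this has probability at most $C_\delta/N$ and is independent of the paths from time $u$ onwards.

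Let $(x',u)$ be the starting site of $\Ui_N(D_i)$ nearest to $(x,u)$. We show that, except with small probability, for all sites $(x,u)$ of this age the values of $\phi(\,\cdot\,/N)$ along the two paths stay within $\eta$ of each other until time $TN^2$. Implicit constants below may depend on $\eta,\delta,T$, and $N$ is large.

If $|x|\leq iN$, then $|x-x'|\leq2^{-i}N$. By Lemma~\ref{L:basic}~(i) and Kolmogorov's inequality, except with probability $O(2^{-i/2})$, the paths merge within $2^{-i}N^2$ steps and neither moves by $\eta N/3$ before then. The mean number of sites of the required age for which this fails is $O(i2^{-i/2})$.

If $|x|>iN$, then $x'=\pm iN$. The path from $(x,u)$ moves by $|x|/2$ before time $TN^2$ with probability $O(N^2/x^2)$. The mean number of sites of the required age for which this happens is $O(1/i)$. The probability that one of the paths from the sites $(\pm iN,u)$ moves by $iN/2$ is $O(i^{-2})$. If neither happens, both paths stay beyond $iN/2$ on the same side, which is enough when $i>2/\eta$.
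\end{proof}

\subsection{Convergence to the Poisson forest}

We say that a path \emph{realises} a point $(z,\mathbf b)\in\X_j$, with $z=(y,s)$, if it makes the steps $Nb_j,\ldots,Nb_1$ in this order, the first of them is its first step, and the last ends at the site $(Ny,N^2s)$. Let $\Zi_N$ be the set of points of $\X_{k+1}$ that are realised by some path. We equip the closed subsets of $\X_{k+1}$ with the Fell topology, see \cite[Sect.~4.1]{FS25}. It is compact and metrisable, and $Z_N\to Z$ means that $Z$ is both the set of limits and the set of cluster points of sequences chosen from the $Z_N$.

\begin{prop}[Joint convergence]\label{P:joint}
The set $\Zi$ is a.s.\ locally finite in $\X_{k+1}$, and $(\Vi_N,\Zi_N)$ converges in law to the independent pair $(\Wi,\Zi)$.
\end{prop}

\begin{proof}
By a \emph{box} in $(\R\setminus\{0\})^j$ or in $\X_j$ we mean a product of half-open intervals whose closure is a compact subset of that space. For a finite union of boxes $G\subset(\R\setminus\{0\})^j$, define
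\[
\Theta_1(G):=\nu(G)\qquad\mbox{and}\qquad\Theta_j(G):=\kappa\int\Theta_{j-1}(G_b)^{1/3}\,\nu(\di b)\quad(j\geq2).
\]
These numbers are finite.

Consider an individual of weight $v$ that has $j\geq1$ generations below it in the forest. We claim that the number of its children that begin a line with labels in $G$ is Poisson with mean $v\Theta_j(G)$. This is clear for $j=1$. For $j\geq2$, by induction and Poisson thinning, the number is Poisson with mean
\[
v\int\nu(\di b)\int\Lambda(\di v')\big(1-e^{-v'\Theta_{j-1}(G_b)}\big),
\]
which equals $v\Theta_j(G)$ by (\ref{Laplace}). In the same way, the locations in generation 1 that begin a line in $G\subset(\R\setminus\{0\})^{k+1}$ form a Poisson process with intensity $\Theta_{k+1}(G)\,\di z$. It follows that $\Zi$ is locally finite. Every finite union of boxes in $\X_{k+1}$ can be written as $H=\bigcup_iQ_i\times G^i$ with disjoint rectangles $Q_i$, and then
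\begin{equation}\label{avoid}
\P[\Zi\cap H=\emptyset]=\exp\Big(-\sum_i|Q_i|\,\Theta_{k+1}(G^i)\Big).
\end{equation}

We turn to $\Zi_N$, writing $NG$ for the set of integer points in the dilate of $G$. By hypothesis (i), $N^\alpha p(NI)\to\nu(I)$ for each one-dimensional box $I$. Suppose that $G$ is a nonempty finite union of boxes in $(\R\setminus\{0\})^j$, all of whose sides have positive $\nu$-measure. Then $(NG)$ is admissible and
\begin{equation}\label{asym}
\lambda(NG)\sim N^{-3\alpha/\alpha_j}\,\Theta_j(G),\qquad\rho(NG)\sim\kappa N^{-\alpha/\alpha_j}\,\Theta_j(G)^{1/3}.
\end{equation}
To see this by induction, split the first coordinate into finitely many intervals on which $G_b$ is constant and nonempty. Then (\ref{admis}) holds with $r_N=N^{-\alpha/\alpha_{j-1}}$ and $q_N\asymp N^{-\alpha}$. Now (\ref{asym}) follows from (\ref{lambda}), (\ref{alpha}) and Proposition~\ref{P:cube}~(ii).

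For $j=k+1$ we obtain $N^3\lambda(NG)\to\Theta_{k+1}(G)$, and $Nr_N\to\infty$ because $\alpha<\alpha_k$. Suppose that all the $G^i$ in $H$ are of the type just considered. The set $\Zi_N$ misses $H$ exactly when the disjoint union of the markings $\Mi(NG^i,Q_i^N)$ is avoided. By Proposition~\ref{P:cube}~(i), its mass converges to the sum in (\ref{avoid}). It involves $O(N^2)$ times and a set of steps of probability $o(N^{-2})$. So Lemma~\ref{L:Pois} gives
\begin{equation}\label{fact}
\E[g_N;\ \Zi_N\cap H=\emptyset]-\P[\Zi\cap H=\emptyset]\,\E[g_N]\to0
\end{equation}
for all $g_N$ as in that lemma. A box with a $\nu$-null side is a.s.\ missed by $\Zi$, and by (\ref{product}) it is w.h.p.\ missed by $\Zi_N$. Hence (\ref{fact}) holds for every finite union of boxes $H$.

Fix a metric for the Fell topology. If a large compact part of $\X_{k+1}$ is covered by finitely many small boxes, then every closed set is uniformly close to the closure of the union of the boxes that it meets. So (\ref{fact}), inclusion-exclusion and Lemma~\ref{L:basic}~(iv) show that $(\Ui_N(D_i),\Zi_N)$ converges in law to the independent pair $(\{W_z:z\in D_i\},\Zi)$. The first component tends to $\Wi$ as $i\to\infty$. The claim now follows from Lemma~\ref{L:skel} and \cite[Thm~3.2]{Bil99}.
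\end{proof}

\subsection{Convergence of the webs}

It remains to reconstruct a path from its big steps and its body.

\begin{lemma}[Reconstruction]\label{L:rigid}
Let $j\geq1$, let $H\subset\X_j$ be compact, and let $\eta\in(0,1)$. There exist $\eps>0$ and $L\geq1$ such that w.h.p.\ every path $\pi$ that realises a point $(z,\mathbf b)\in H$, with $z=(y,s)$, has one of the following properties.
\begin{itemize}
\item[\rm(a)] Within $n$ steps of time $N^2s$, it makes an $L$-visible $\eps$-big step that is preceded by at least $j$ other $\eps$-big steps.
\item[\rm(b)] Its body $\pi^\circ$ starts within distance $\eta$ of $z$, and $d(\pi,w(z,\mathbf b)*\pi^\circ)\leq\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The step $Nb_1$ changes $\phi(\pi/N)$ by an amount that is bounded away from zero on $H$. By Lemma~\ref{L:body}, w.h.p.\ no such step starts from an old site. So the $j$ prescribed steps all lie in the head of $\pi$.

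Choose $L$ such that $y$ and all entries of $w(z,\mathbf b)$ lie in $[1-L,L-1]$ for all points of $H$. Apply Lemma~\ref{L:head}, with a large $T$ and with $\eta':=\eta/(16j(1+L))$ in place of $\eta$. Take $\eps$ so small that, in addition, the prescribed steps are $\eps$-big. If a stretch of the head has no big step and leads from $x$ to $x'$, then $N+|x|\leq2(N+|x'|)$. So if one of its ends lies in $[-LN,LN]$, its rescaled spatial diameter is at most $4\eta'(1+L)=\eta/(4j)$.

Suppose that (a) fails. Since the step $Nb_1$ is visible, the only big steps before it are the prescribed ones. Going backwards from $z$, one stretch at a time, we see that the starting position and the stretches between the prescribed steps lie within $\eta/4$ of the successive entries of $w(z,\mathbf b)$. After the step $Nb_1$, the head stays within $\eta/4$ of $y$ until its next big step. Such a step would be visible and would give (a), so there is none. We match this last stretch with the starting point of $\pi^\circ$, and the earlier parts with the entries of $w(z,\mathbf b)$. Since $n/N^2\to0$, this proves (b).
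\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For fixed $\eps,L,T$, formula (\ref{first}) with $a=\alpha$ has the following consequences. We use $j=k+2$ for the first and $j=k+1$ for the other two.
\begin{itemize}
\item[I.] W.h.p., no visible big step in $[-TN^2,TN^2]$ is preceded on a path by $k+1$ big steps.
\item[II.] Consider the event that a visible big step in $[-TN^2,TN^2]$ is preceded by $k$ big steps, and one of these $k+1$ steps is larger than $KN$. Its probability tends to zero as $K\to\infty$, uniformly in $N$.
\item[III.] The probability that a visible big step in a given time interval of length $\tau N^2\geq1$ is preceded by $k$ big steps is at most $C_{\eps,L}\,\tau$.
\end{itemize}
By Proposition~\ref{P:joint} and Skorokhod's representation theorem, we can couple copies of $\omega$, one for each $N$, so that $(\Vi_N,\Zi_N)\to(\Wi,\Zi)$ a.s. We will show that $d_{\rm H}(\Ui_N,\Wi^\nu_k)\to0$ in probability. It suffices to do this along some subsequence of any given subsequence.

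\emph{Paths with $k+1$ jumps.} Let $H\subset\X_{k+1}$ be compact. By I, for every $\eta$, alternative (a) of Lemma~\ref{L:rigid} w.h.p.\ does not occur. So the supremum of the two errors in (b), over all paths that realise a point of $H$, tends to zero in probability. Passing to a subsequence, we may assume that it does so a.s., for every compact $H$. Then a.s.\ the following holds along any further subsequence:
\begin{equation}\label{key}
\begin{array}{l}
\mbox{if $\pi_N$ realises $(z_N,\mathbf b_N)$ and $(z_N,\mathbf b_N)\to(z,\mathbf b)$ in $\X_{k+1}$,}\\[2pt]
\mbox{then $(z,\mathbf b)\in\Zi$ and $\pi_N\to w(z,\mathbf b)*W_z$.}
\end{array}
\end{equation}
Indeed, $(z,\mathbf b)\in\Zi$ by Fell convergence. Since $\Vi_N\to\Wi$, the bodies $\pi_N^\circ$ form a precompact sequence whose cluster points lie in $\Wi$ and start at $z$. The only such path is $W_z$, and (\ref{concat}) gives (\ref{key}).

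\emph{Every discrete path is close to $\Wi^\nu_k$.} Fix a small $\eta$ and an integer $T$ with $2/(1+T)<\eta$. At the cost of an error $\eta$, we may restrict to paths $\pi$ that start in $[-TN^2,TN^2]$. Put $L:=1/\eta$ and take $\eps$ from Lemma~\ref{L:head}, applied with $T+1$. By I and Lemma~\ref{L:head}~(ii), w.h.p.\ each head has at most $k+1$ visible big steps, and they separate pieces of oscillation at most $5\eta$.

Suppose that there are at most $k$ such steps. Let $\mathbf x$ list their rescaled starting positions, padded to length $k$ with the starting position of $\pi^\circ$. Then $d(\pi,\mathbf x*\pi^\circ)\leq5\eta+n/N^2$. By (\ref{concat}), the curve $\mathbf x*\pi^\circ$ is within $d_{\rm H}(\Vi_N,\Wi)$ of $\Wi_k$.

Suppose that there are $k+1$ such steps. Restarting $\pi$ at the first of them changes it by at most $5\eta+n/N^2$. By II, outside an event of probability at most $\eta$, all these restarted paths realise points of one compact set $H\subset\X_{k+1}$ that does not depend on $N$. By (\ref{key}) and the compactness of $H$, their distances to $\Wi_k^\nu$ tend to zero uniformly. As $\eta$ was arbitrary, $\sup_{\pi\in\Ui_N}d(\pi,\Wi^\nu_k)\to0$ in probability.

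\emph{Every curve of $\Wi^\nu_k$ is close to a discrete path.} Since $\Wi_k^\nu$ is compact, it suffices to show that $d(f,\Ui_N)\to0$ in probability for each $f$ in a countable dense family. Each point of $\Zi$ is a limit of points of $\Zi_N$, so (\ref{key}) takes care of the curves in (\ref{limit}) that come from $\Zi$. If $k=0$, then $\Vi_N\to\Wi$ takes care of the rest.

Let $k\geq1$. By (\ref{concat}), the curves $f=w(z,\mathbf b)*W_z$ with rational $(z,\mathbf b)\in\X_k$ are dense in $\Wi_k$. Fix one of them. Let $H$ be a compact neighbourhood of $(z,\mathbf b)$, let $\eta\in(0,1)$, and take $\eps,L$ from Lemma~\ref{L:rigid}. For small $\gamma>0$, let $Q$ be the square of side $\gamma$ centred at $z$, and put
\[
B_i:=\Z\cap N(b_i-\gamma,b_i+\gamma),\qquad G^{(j)}:=B_{k-j+1}\times\cdots\times B_k\qquad(1\leq i,j\leq k).
\]
We claim that $G^{(j)}$ is admissible and that $N^{\alpha_k/\alpha_j}\rho(G^{(j)})\to\infty$. We argue by induction, starting from $\rho(G^{(0)})=1$. Since $\alpha_k<\alpha_{j-1}$, the previous stage gives $N\rho(G^{(j-1)})\to\infty$. Together with $p(B_i)=o(N^{-2})$, this yields (\ref{admis}). The bound on $\rho(G^{(j)})$ then follows from hypothesis (ii), Proposition~\ref{P:cube}~(ii) and (\ref{alpha}).

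In particular, $N^3\lambda(G^{(k)})\to\infty$. By Proposition~\ref{P:cube}~(i) and Lemma~\ref{L:Pois} with $\theta=\infty$, w.h.p.\ a $G^{(k)}$-step ends in $Q^N$. So some path $\pi$ realises a point of $H$ whose coordinates are within $\gamma$ of those of $(z,\mathbf b)$. By III, the probability that alternative (a) of Lemma~\ref{L:rigid} holds for such a path is at most $C_{\eps,L}\,\gamma$ for large $N$. Otherwise $\pi^\circ\in\Vi_N$ starts within $\eta+\gamma$ of $z$, and
\[
d\big(\pi,w(z,\mathbf b)*\pi^\circ\big)\leq\eta+(k+1)\gamma.
\]
Since $\Wi$ is compact and has a unique path from $z$, its paths that start near $z$ are uniformly close to $W_z$. We use this, $\Vi_N\to\Wi$ and (\ref{concat}), and let first $N\to\infty$, then $\gamma\to0$, and then $\eta\to0$. This gives $d(f,\Ui_N)\to0$ in probability and completes the proof.
\end{proof}

\end{document}
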